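\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\clone}{\mathsf C}
\newcommand{\mult}{\mathsf{pr}}
\newcommand{\mso}{\textsc{mso}}

\begin{document}

\title[Regular $\omega$-clones and sharing]{A sort-wise finite algebra of infinite trees\\ is regular if and only if it allows sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic language theory, infinite tree, $\omega$-clone, profinite identity}

\begin{abstract}
Boja\'nczyk and Klin showed that an $\omega$-clone which is finite on every sort can recognize a non-regular language, and they asked for a structural description of the $\omega$-clones that correspond to monadic second-order logic. We give one. A sort-wise finite $\omega$-clone is regular if and only if, for every set of nodes in a term, the edges that enter the set can be redirected to finitely many of its members without changing the product. We also axiomatize regular $\omega$-clones by explicit profinite identities, which answers a question of Blumensath, and we show that fewer than continuum many of these identities never suffice.
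\end{abstract}

\maketitle

\section{Introduction}

For many kinds of inputs, a language is definable in monadic second-order logic (\mso) precisely when some finite algebra recognizes it. This is so for finite words and finite trees, for $\omega$-words~\cite{PP04} and for countable linear orders~\cite{CCP11}. When the inputs are infinite, the result rests on a combinatorial principle that every finite algebra obeys. For $\omega$-words the principle comes from Ramsey's theorem: however a word is cut into factors, finitely many of the factors can be assembled into an ultimately periodic word with the same product.

Infinite trees are the exception. Their natural algebras are $\omega$-clones, which have one sort for each number of variables. Boja\'nczyk and Klin~\cite{BK19} built an $\omega$-clone that is finitely generated and finite on every sort, and yet recognizes a non-regular language. They asked what the right definition of a ``regular'' $\omega$-clone is. The definition should be structural, it should make no reference to \mso, and it should be preserved by homomorphic images, products and subalgebras.

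The proposals that existed at the time each missed a part of this goal. The algebras of~\cite{BI09} evaluate only regular trees, and their definition refers to \mso. Those of~\cite{ISB16} evaluate only trees with countably many branches. The path-continuous algebras of~\cite{Blu13} are not closed under homomorphic images.

Two things have happened since. Blumensath~\cite{Blu20} studied the algebras whose product is \mso-definable. He proved that they have the desired closure properties, and he related them to deterministic algebras, which resemble automata. By general arguments the class is axiomatized by some system of profinite inequalities, and finding a concrete such system is posed as an open question in~\cite[Section~2]{Blu26}. Meanwhile, Colcombet, Doumane and Kuperberg~\cite{CDK25} proved that finiteness on every sort does imply definability if only regular trees are considered. Their theorem does not constrain the other trees, and these are the ones that the counterexample of~\cite{BK19} exploits.

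In this paper we answer both questions. Choose any set $X$ of nodes in a term. It cuts the term into blocks, which may be infinite and may have infinitely many exits. We say that an $\omega$-clone \emph{allows sharing} if the edges that enter $X$ can always be redirected to finitely many members of $X$ so that the product stays the same. The new term is assembled from finitely many of the old blocks, so this is the tree version of the principle for $\omega$-words recalled above. Our main result, Theorem~\ref{thm:main}, is that a sort-wise finite $\omega$-clone is regular if and only if it allows sharing. For finitely generated $\omega$-clones, a bounded form of sharing characterizes regularity with no finiteness assumption on the sorts.

We then turn to identities. With every term $t$ we associate a profinite term $t^\sharp$, the limit of regular approximations of $t$ taken along finer and finer well-quasi-orders on its nodes. The identities $t=t^\sharp$ axiomatize the regular $\omega$-clones (Theorem~\ref{thm:identities}). There are continuum many of them, and no condition that inspects fewer terms can characterize regularity (Theorem~\ref{thm:lower}).

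The proofs that our conditions are sufficient use the theorem of~\cite{CDK25}. Their necessity comes from signatures for parity conditions~\cite{EJ91}, and it is in the spirit of the evaluations that Blumensath constructs for \mso-definable algebras~\cite{Blu26}. The main new step is Lemma~\ref{lem:basis}, which derives from sharing alone a form of Rabin's basis theorem relative to the algebra. Its induction on states is modeled on classical proofs of that theorem. Well-quasi-orders have been used before to characterize regular word languages~\cite{EHR83} and memory in games~\cite{CO23}.

\section{Infinite trees}

We use the terminology of~\cite{BK19}. In a \emph{ranked set} every element has a natural number as its rank. A \emph{tree} over a ranked set is finite or infinite, and a node whose label has rank $n$ has $n$ ordered children. The subtree of $t$ at a node $v$ is written $t|_v$. A tree is \emph{regular} if it has finitely many subtrees up to isomorphism.

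By an \emph{automaton} we mean a nondeterministic parity tree automaton over a finite alphabet. Each state has a parity value, and a run satisfies the \emph{parity condition} if on each infinite branch the largest value that occurs infinitely often is even. A language is \emph{regular} if an automaton recognizes it, or equivalently if it is \mso-definable. Regular languages are closed under Boolean operations, and by \emph{Rabin's basis theorem} every non-empty one contains a regular tree (see~\cite{Tho97} for these facts). Hence inclusion and disjointness of regular languages can be tested on regular trees.

\begin{defi}
A \emph{cut} in a tree $t$ is any set $X$ of nodes that does not contain the root. For a function $f:X\to X$, view $t$ as a graph and redirect the edge that enters each $v\in X$ so that it enters $f(v)$. The unfolding of this graph from the root is called a \emph{folding} of $t$ and is denoted $t/f$.
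\end{defi}

The nodes of a cut may be ancestors of one another. If $X$ consists of all non-root nodes and $f$ has finite image, then $t/f$ is regular.

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has elements $v_i\preceq v_j$ with $i<j$. In a wqo every set $X$ has a finite subset that contains an element below each member of $X$. The intersection of two wqos is a wqo. We call $f:X\to X$ \emph{descending} if $f(v)\preceq v$ for all $v\in X$.

\begin{lem}\label{lem:signature}
Suppose that an automaton with $k$ states accepts a tree $t$. Then there is a wqo on the nodes of $t$ such that:
\begin{enumerate}
\item[(i)] for every cut $X$ and every descending $f:X\to X$, the automaton accepts $t/f$;
\item[(ii)] every cut has a descending function whose image has at most $k$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an accepting run, and let $\Omega(u)$ be the parity value of the state at $u$. For odd $p$, write $u\rhd_p w$ if $w$ is a proper descendant of $u$ and the largest value of $\Omega$ on the path from $u$ to the parent of $w$ is $p$. The parity condition excludes infinite $\rhd_p$-chains, so we can define ordinals
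\[
\alpha_p(u)=\sup\{\alpha_p(w)+1 : u\rhd_p w\}.
\]
Let $v$ be a child of $u$. If $\Omega(u)\le p$ then $v\rhd_p w$ implies $u\rhd_p w$, and so $\alpha_p(v)\le\alpha_p(u)$. If $\Omega(u)=p$ then $u\rhd_p v$, and the inequality is strict.

Let $\alpha_{\ge p}(u)$ be the tuple of the ordinals $\alpha_{p'}(u)$ for odd $p'$ between $p$ and the largest parity value, listed from the largest index down. Tuples are compared lexicographically. Put $v'\preceq v$ if the two nodes have the same state and $\alpha_{\ge1}(v')\le\alpha_{\ge1}(v)$. The nodes with a given state form a well-founded linear quasi-order. Therefore $\preceq$ is a wqo, and (ii) follows by choosing in the cut a least node for each state that occurs there.

For (i), give each node of $t/f$ the state of the node of $t$ that it copies. This is a run, because $f$ preserves states. Every edge of $t/f$ leads from a copy of some $u$ to a copy of some $v'\preceq v$, where $v$ is a child of $u$. If $p$ is odd and $\Omega(u)\le p$ then
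\[
\alpha_{\ge p}(v')\le\alpha_{\ge p}(v)\le\alpha_{\ge p}(u),
\]
and the second inequality is strict when $\Omega(u)=p$. Suppose that $p$ were the largest value occurring infinitely often on some branch of $t/f$. Along that branch $\alpha_{\ge p}$ would eventually never increase and would decrease infinitely often, which is impossible.
\end{proof}

\section{$\omega$-clones}

A \emph{term} of rank $n$ over a ranked set $\Sigma$ is a tree over $\Sigma+[n]$, where the elements of $[n]=\{1,\ldots,n\}$ have rank $0$ and are called \emph{ports}. Each port must occur, possibly infinitely often, and the root must not be a port. Terms form a ranked set $\clone\Sigma$, and a rank-preserving function $h$ acts on terms label by label, giving $\clone h$. The \emph{unit} $\eta(\sigma)$ of a letter $\sigma$ of rank $n$ is the term $\sigma(1,\ldots,n)$. The \emph{flattening} $\mu(T)\in\clone\Sigma$ of a term $T\in\clone(\clone\Sigma)$ is obtained by substituting, for every occurrence of port $i$ in the label of a node, the flattening of the $i$-th subtree of that node. Ports of $T$ stay as they are.

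An \emph{$\omega$-clone} is a ranked set $A$ with a rank-preserving \emph{product} $\mult:\clone A\to A$ such that
\[
\mult(\eta(a))=a\qquad\text{and}\qquad\mult(\mu(T))=\mult(\clone\,\mult(T)).
\]
Homomorphisms are rank-preserving functions that commute with products. With flattening as its product, $\clone\Sigma$ is the free $\omega$-clone over $\Sigma$. An $\omega$-clone $A$ \emph{recognizes} the inverse images of subsets of $A_0$ under homomorphisms $\clone\Sigma\to A$. It is \emph{rank-wise finite} (or sort-wise finite) if every $A_n$ is finite. It is \emph{finitely generated} if all its elements are products of terms over one finite subset.

We use the following folklore fact, recalled at the end of~\cite{BK19}. If $g:\clone\Sigma\to B$ is surjective and rank-preserving, and $g(\mu(T))$ depends only on $\clone g(T)$, then the induced operation on $B$ is an $\omega$-clone product that makes $g$ a homomorphism.

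The class that we want to describe is the following one.

\begin{defi}\label{def:regular}
An $\omega$-clone $A$ is \emph{regular} if it is rank-wise finite and, for every finite $\Sigma$, every homomorphism $h:\clone\Sigma\to A$ and every $a\in A_n$, the set $h^{-1}(a)$ is a regular language of trees over $\Sigma+[n]$.
\end{defi}

The finitely generated regular $\omega$-clones are Blumensath's \mso-definable algebras, and they recognize exactly the regular languages~\cite[Section~2]{Blu26}. His algebras also carry a partial order. This makes no difference here, since in a finite order all the sets $\{t: h(t)\ge a\}$ are regular if and only if all the sets $\{t:h(t)=a\}$ are.

The one deep result that we need about $\omega$-clones is this.

\begin{thm}[\cite{CDK25}]\label{thm:cdk}
If a tree language $L$ over a finite alphabet is recognized by a rank-wise finite $\omega$-clone, then some regular language contains exactly the same regular trees as $L$.
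\end{thm}

In~\cite{CDK25} this is proved for algebras that evaluate only finite graphs, and for languages invariant under unfolding. An $\omega$-clone gives such an algebra if each graph is evaluated by unfolding it.

We will often cut terms into parts that use only some of the ports, and it is easier to name ports than to renumber them. For the rest of this section fix a finite alphabet $\Sigma$ and a homomorphism $h:\clone\Sigma\to A$ into a rank-wise finite $\omega$-clone.

A \emph{name} is a symbol of rank $0$ that is not in $\Sigma$. A \emph{piece} is a tree over $\Sigma$ and finitely many names. It is \emph{proper} unless it is a single name. Numbering the names that occur in a proper piece turns it into a term. Two pieces are \emph{equivalent}, written $s\sim s'$, if they are equal, or if both are proper, the same names occur in them, and a common numbering turns them into terms with the same value under $h$. The choice of numbering does not matter, because permuting ports is an instance of flattening. For a finite set $P$ of names, the pieces with names from $P$ fall into finitely many classes.

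A \emph{system} consists of a set $V$ of names called variables, an initial variable $v_0$, a finite set $P$ of other names, and for each $v\in V$ a piece $s_v$ with names from $V\cup P$. No $s_v$ may be a single variable. The \emph{solution} of the system is the piece obtained from $s_{v_0}$ by repeatedly replacing every leaf $v\in V$ with $s_v$. A finite system of regular pieces has a regular solution.

\begin{lem}\label{lem:replace}
If every piece in a system is replaced with an equivalent one, then the new solution is equivalent to the old one.
\end{lem}
\begin{proof}
This is clear if $s_{v_0}$ is not proper. Otherwise, number the names in each proper $s_v$, and unfold the system into a tree $T$ whose root corresponds to $v_0$, as follows. A node that corresponds to a variable $v$ with $s_v$ proper is labeled by the term $s_v$, and its children correspond to the names in $s_v$, in order. A node that corresponds to $p\in P$, or to a variable whose piece is the single name $p$, is a leaf labeled $p$. After numbering the names that occur in it, $T$ belongs to $\clone(\clone\Sigma)$, and $\mu(T)$ is the solution.

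With the same numberings, the new system gives a term $T'$ that has the same shape and the same names, and $\clone h(T)=\clone h(T')$. Hence
\[
h(\mu(T))=\mult(\clone h(T))=\mult(\clone h(T'))=h(\mu(T')).\qedhere
\]
\end{proof}

In particular, the class of a piece does not change if the subtrees at an antichain of nodes, even an infinite one, are replaced with equivalent pieces. To see this, use one variable for each node that is not strictly below the antichain.

\begin{lem}\label{lem:sharp}
Let $P$ be a finite set of names. For every class $K$ of pieces with names from $P$, there is a unique regular language $K^\sharp$ over $\Sigma+P$ that has the same regular trees as $K$. The languages $K^\sharp$ are pairwise disjoint and cover all trees over $\Sigma+P$. If $K$ consists of terms of rank $n$, then so does $K^\sharp$.
\end{lem}
\begin{proof}
A term of rank $m$ over $\Sigma+P$ is a piece with names from $P+[m]$. Let $g$ map it to its class. There are finitely many such classes for each $m$.

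The flattening of $T\in\clone(\clone(\Sigma+P))$ is the solution of a system whose variables are the nodes of $T$. The piece for a port leaf is that port. The piece for any other node is its label, with port $i$ renamed to the $i$-th child of the node. By Lemma~\ref{lem:replace}, $g(\mu(T))$ depends only on $\clone g(T)$. So $g$ is a homomorphism onto a rank-wise finite $\omega$-clone, which recognizes $K$. Theorem~\ref{thm:cdk} now gives $K^\sharp$.

The other claims are inclusions and disjointness statements between regular languages, and they hold for regular trees.
\end{proof}

\section{Sharing}

We can now state our condition. It mentions only the product and the shape of terms.

\begin{defi}
An $\omega$-clone $A$ \emph{allows sharing} if for every finite $G\subseteq A$, every term $t\in\clone G$ of rank $n$ and every cut $X$ in $t$, there is a function $f:X\to X$ with finite image such that $t/f$ is a term of rank $n$ and
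\[
\mult(t/f)=\mult(t).
\]
It allows \emph{bounded sharing} if the size of the image can be bounded in terms of $G$ and $n$ only.
\end{defi}

The counterexample of~\cite{BK19} does not allow sharing, since it recognizes a non-empty language without regular trees.

\begin{thm}\label{thm:main}
An $\omega$-clone is regular if and only if it is rank-wise finite and allows sharing. A finitely generated $\omega$-clone is regular if and only if it allows bounded sharing.
\end{thm}

The work lies in showing that sharing is sufficient. The difficulty is that we have no control over the function $f$ that sharing provides, so a folding may destroy the accepting runs of an automaton. We will therefore apply sharing only to cuts for which every folding is harmless.

Fix $h:\clone\Sigma\to A$ as in the previous section, and assume that $A$ allows sharing. Then for every proper piece $s$ and every cut $X$ in it, there is $f:X\to X$ with finite image and $s/f\sim s$. Indeed, number the names of $s$, replace each letter $\sigma$ with $h(\eta(\sigma))$, and apply sharing to the resulting term over $A$.

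Fix also a finite set $Q$ of states with parity values, and transitions for the letters of $\Sigma$. A \emph{partial run} on a piece is a labeling by states that obeys the transitions at all nodes labeled by letters and satisfies the parity condition. Leaves labeled by names may carry any state. The \emph{exits} of a partial run are the pairs (name, state) that occur at such leaves. An \emph{inner node} is a non-root node labeled by a letter.

\begin{lem}\label{lem:basis}
Let $R\subseteq Q$. Let $s$ be a proper piece with a partial run $\rho$ in which all inner nodes have states from $R$. Then there is a regular piece $s'\sim s$ with a partial run $\rho'$ such that:
\begin{itemize}
\item $\rho'$ and $\rho$ have the same state at the root;
\item all inner nodes have states from $R$ in $\rho'$; and
\item every exit of $\rho'$ is an exit of $\rho$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on the size of $R$, for all pieces and all sets of names at once. If $R$ is empty then $s$ has no inner nodes, so it is finite and we take $s'=s$.

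Otherwise choose $q\in R$ with the largest parity value. Let $X$ be the set of inner nodes with state $q$, and let $\varepsilon$ be the root. We treat the nodes of $s$ as fresh names. For $v\in X\cup\{\varepsilon\}$, let $X_v$ consist of the topmost proper descendants of $v$ that belong to $X$. Given a function $g:X_v\to X$ with finite image, the \emph{block} $s_v^g$ is obtained from $s|_v$ by replacing the subtree at each $w\in X_v$ with a leaf labeled $g(w)$.

The block is a proper piece, and $\rho$ restricts to a partial run on it in which no inner node has state $q$. By the induction assumption for $R\setminus\{q\}$, there is a regular piece
\[
b_v^g\sim s_v^g
\]
with a partial run that has state $\rho(v)$ at the root, states from $R\setminus\{q\}$ at the inner nodes, and state $q$ at all fresh names. Its other exits are exits of $\rho$ on $s|_v$. We now consider two cases.

\medskip\noindent\emph{The parity value of $q$ is even.}
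Sharing gives $f:X\to X$ with a finite image $F$ such that $s/f\sim s$. The piece $s/f$ is the solution of the finite system with variables $F\cup\{\varepsilon\}$, initial variable $\varepsilon$, and pieces $s_v^f$. Replace each $s_v^f$ with $b_v^f$, and let $s'$ be the new solution. It is regular, and $s'\sim s/f\sim s$ by Lemma~\ref{lem:replace}.

Every occurrence of a variable has state $q$, and so does the root of $b_v^f$ for $v\in F$. Hence the partial runs on the pieces $b_v^f$ fit together into a labeling $\rho'$ of $s'$ that obeys the transitions and has the three listed properties. An infinite branch that eventually stays in one copy of a piece satisfies the parity condition. Any other infinite branch sees $q$ infinitely often, and its inner nodes have states from $R$. It satisfies the parity condition by the choice of $q$.

\medskip\noindent\emph{The parity value of $q$ is odd.}
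By the choice of $q$ and the parity condition, no branch contains infinitely many nodes of $X$. We can therefore prove the conclusion of the lemma for each subtree $s|_v$ with $v\in X\cup\{\varepsilon\}$ by well-founded induction, assuming it for all $w\in X_v$.

The pieces $s|_w$ with $w\in X_v$ use only names of $s$, so they fall into finitely many classes. Choose a finite set $F\subseteq X_v$ of representatives and a function $g:X_v\to F$ with $s|_{g(w)}\sim s|_w$. For each $w\in F$, the assumption gives a regular piece $r_w\sim s|_w$ with a suitable partial run, whose root state is $q$. Applying Lemma~\ref{lem:replace} first to the antichain $X_v$ and then to a finite system, we get
\[
s|_v\ \sim\ s_v^g[\,w:=r_w\,]_{w\in F}\ \sim\ b_v^g[\,w:=r_w\,]_{w\in F}.
\]
The last piece is regular. The partial runs on $b_v^g$ and on the pieces $r_w$ fit together, since they meet in state $q$. Every infinite branch stays in $b_v^g$ or ends in a copy of some $r_w$, so the parity condition holds. The three listed properties are inherited from the parts. Taking $v=\varepsilon$ finishes the proof.
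\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $A$ is regular, and fix a finite $G\subseteq A$ and a rank $n$. The product restricts to a homomorphism $\clone G\to A$, so for each $a\in A_n$ some automaton recognizes the set of terms over $G$ with product $a$. Let $k$ bound the number of states in these finitely many automata. By Lemma~\ref{lem:signature}, every cut in such a term has a function, with image of size at most $k$, whose folding is accepted by the same automaton. Thus $A$ allows bounded sharing.

Suppose next that $A$ is rank-wise finite and allows sharing. Fix $h:\clone\Sigma\to A$ with $\Sigma$ finite, and a rank $n$. We claim that $K^\sharp\subseteq K$ for every class $K$ of pieces with names from $[n]$. Let $s\in K^\sharp$. If $s$ is a single name then it is a regular tree, so $s\in K$. Otherwise take an automaton for $K^\sharp$ and an accepting run on $s$, and apply Lemma~\ref{lem:basis} with $R=Q$. We get a regular piece $s'\sim s$ with a partial run that starts in the initial state and whose exits all occur in the accepting run. This partial run also obeys the transitions for ports, so it is accepting. Hence $s'\in K^\sharp$. As $s'$ is regular, it lies in $K$, and then so does $s$. This proves the claim.

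The classes $K$ are pairwise disjoint and the languages $K^\sharp$ cover all trees over $\Sigma+[n]$. So the claim implies that $K=K^\sharp$ for every $K$. Each non-empty set $h^{-1}(a)$ with $a\in A_n$ is such a class, and therefore $A$ is regular.

Finally, suppose that $A$ is generated by a finite set $G$ and allows bounded sharing, with bound $k$ in rank $n$. Apply sharing to the cut of all non-root nodes. It shows that each element of $A_n$ is the product of the unfolding of a graph over $G+[n]$ with at most $k+1$ vertices. There are finitely many such graphs. So $A$ is rank-wise finite, and it is regular by the first part.
\end{proof}

\begin{cor}
A tree language over a finite alphabet is regular if and only if it is recognized by a rank-wise finite $\omega$-clone that allows sharing.
\end{cor}

\begin{rem}
The proof applies sharing to cuts whose blocks may be infinite. We do not know whether it would be enough to assume sharing for the cut of all non-root nodes.
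\end{rem}

\section{Identities}

Sharing says that a good folding exists. We now say which foldings are good, and this turns the condition into a system of identities.

Let $t$ be a term of rank $n$ over a finite alphabet $\Sigma$, and let $\preceq$ be a wqo on its nodes. A \emph{$\preceq$-approximant} of $t$ is a folding $t/f$, where $f$ is a descending function with finite image, defined on all non-root nodes. Approximants exist for every wqo, and they are regular trees. An approximant for the intersection of two wqos is an approximant for both. So the approximants of $t$ form a directed family, much like the Riemann sums of a function. This family always converges.

\begin{lem}\label{lem:limit}
Let $h:\clone\Sigma\to A$ be a homomorphism into a rank-wise finite $\omega$-clone. There is a unique $a\in A_n$ such that, for some wqo $\preceq$, all $\preceq$-approximants of $t$ are terms of rank $n$ with value $a$ under $h$. It is the element for which $t\in(h^{-1}(a))^\sharp$.
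\end{lem}
\begin{proof}
By Lemma~\ref{lem:sharp}, $t$ lies in $K^\sharp$ for exactly one class $K$ of pieces with names from $[n]$. This class consists of terms of rank $n$. Otherwise it would contain no such term, and neither would $K^\sharp$, since being a term of rank $n$ is a regular property. So $K=h^{-1}(a)$ for some $a\in A_n$.

Apply Lemma~\ref{lem:signature} to an automaton for $K^\sharp$. All approximants for the resulting wqo lie in $K^\sharp$. They are regular, so they lie in $K$. Uniqueness holds because any two wqos have a common approximant.
\end{proof}

We write $h(t^\sharp)$ for this element. Again by taking a common approximant, we see that for any finitely many homomorphisms $h_i$ there is one regular term $r$ with $h_i(r)=h_i(t^\sharp)$ for all $i$. In particular
\begin{equation}\label{eq:natural}
g(h(t^\sharp))=(g\circ h)(t^\sharp)
\end{equation}
for every homomorphism $g$ between rank-wise finite $\omega$-clones. Thus $t^\sharp$ is a profinite term. Automata were used to prove that the limit exists, but they play no part in its definition. An $\omega$-clone $A$ \emph{satisfies} $t=t^\sharp$ if $h(t)=h(t^\sharp)$ for every homomorphism $h:\clone\Sigma\to A$.

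\begin{thm}\label{thm:identities}
A rank-wise finite $\omega$-clone is regular if and only if it satisfies the identity
\[
t=t^\sharp
\]
for every term $t$ over a finite alphabet.
\end{thm}
\begin{proof}
Fix $h:\clone\Sigma\to A$. By Lemmas~\ref{lem:sharp} and~\ref{lem:limit}, for every $a$ in the image of $h$ we have
\[
(h^{-1}(a))^\sharp=\{t: h(t^\sharp)=a\},
\]
and $h(t^\sharp)$ always lies in the image of $h$. So $h(t)=h(t^\sharp)$ holds for all $t$ if and only if $h^{-1}(a)=(h^{-1}(a))^\sharp$ for all such $a$. By the uniqueness in Lemma~\ref{lem:sharp}, this is the case if and only if all the sets $h^{-1}(a)$ are regular.
\end{proof}

\begin{rem}
The closure properties requested in~\cite{BK19} can be read off from the identities. By~\eqref{eq:natural}, an identity passes to subalgebras and to finite products. It passes to homomorphic images too, since a homomorphism from the free $\omega$-clone $\clone\Sigma$ lifts along every surjective homomorphism.
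\end{rem}

\section{Many non-regular $\omega$-clones}

Both characterizations quantify over all terms. One might hope to get by with a few well-chosen ones, for example with the computable terms. This is not possible.

\begin{thm}\label{thm:lower}
Let $\mathcal S$ be a set of fewer than $2^{\aleph_0}$ terms, each over some finite alphabet. There are two rank-wise finite, finitely generated $\omega$-clones on the same ranked set $B$ such that:
\begin{itemize}
\item one of them is regular and the other is not; and
\item every term that is regular or belongs to $\mathcal S$ has the same product in both, under every rank-preserving assignment of elements of $B$ to its letters.
\end{itemize}
\end{thm}

The value of $t^\sharp$ depends only on the values of regular terms. So the non-regular $\omega$-clone in the theorem satisfies $t=t^\sharp$ for all $t\in\mathcal S$.

The construction is a variant of the one in~\cite{BK19}. Let $a$ and $b$ be letters of rank $2$, and let $c$ have rank $0$. As in~\cite{BK19}, a tree over $\{a,b\}$ is \emph{antiregular} if distinct nodes have distinct subtrees. Call a term \emph{plain} if it is a finite term over $\{a,b\}$ in which each port occurs exactly once. Let $B_n$ consist of the plain terms of rank $n$, of which there are finitely many, and of two more elements $0_n$ and $1_n$. We omit their subscripts.

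Let $D$ be a set of antiregular trees that is closed under taking subtrees. Define $g_D:\clone\{a,b,c\}\to B$ by
\[
g_D(s)=\begin{cases}
1&\text{if $s$ contains the letter $c$ or has a subtree in $D$,}\\
s&\text{if $s$ is plain,}\\
0&\text{otherwise.}
\end{cases}
\]
This function is surjective. In particular, the value $0$ is taken by the full tree of $a$'s and by every finite term over $\{a,b\}$ with a repeated port.

\begin{lem}\label{lem:clone}
Let $T\in\clone(\clone\{a,b,c\})$.
\begin{enumerate}
\item[(i)] We have $g_D(\mu(T))=1$ if and only if some label of $T$ has value $1$, or $T$ has a subtree without ports whose labels are all plain and whose flattening is in $D$.
\item[(ii)] The term $\mu(T)$ is plain if and only if $T$ is finite, each port occurs in it exactly once, and all its labels are plain.
\end{enumerate}
\end{lem}
\begin{proof}
Every label of $T$ is copied at least once into $\mu(T)$. This gives the ``if'' part of (i), and it shows that $c$ occurs in $\mu(T)$ exactly when it occurs in some label.

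For the rest of (i), suppose that no label has value $1$ and that $\mu(T)$ has a subtree $s\in D$. The root of $s$ lies in a copy of some label. Some port of that label lies below it, since otherwise $s$ would be a subtree of the label. So $s$ contains the flattening $s'$ of some subtree $T|_v$. Then $T|_v$ has no ports and $s'\in D$.

Consider any label $\ell$ in $T|_v$. A subtree of $\ell$ without ports would be a subtree of $s'$, and so it would belong to $D$ and give $\ell$ the value $1$. Hence every node of $\ell$ has a port below it. No port occurs twice in $\ell$, since otherwise $s'$ would have equal subtrees at two distinct nodes. So $\ell$ consists of the ancestors of finitely many leaves. It does not contain $c$, and therefore it is plain.

The ``if'' part of (ii) is clear. Conversely, suppose that $\mu(T)$ is plain. Then $T$ and all its labels are finite, and no label contains $c$. So every label has positive rank, and every leaf of $T$ is a port. A port that is repeated in $T$ would be repeated in $\mu(T)$. If a port were repeated in the label of a node, then a port of $T$ below the corresponding child would be repeated in $\mu(T)$.
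\end{proof}

By the lemma, $g_D(\mu(T))$ depends only on $\clone g_D(T)$. We thus get a rank-wise finite $\omega$-clone $B^D$ on the ranked set $B$, generated by the images of the three letters.

The $\omega$-clone $B^\emptyset$ is regular. Indeed, a term over a finite subset of $B$ has product $1$ exactly when one of its labels is $1$, and each plain term is the product of only finitely many terms, all of them finite. If $D$ is not empty then $B^D$ is not regular: the trees over $\{a,b\}$ with value $1$ form a non-empty language without regular trees.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider all terms over $B$ that arise from terms in $\mathcal S$ by assigning elements of $B$ to letters. Take those of their subtrees that have no ports and only plain labels, and let $E$ be the set of flattenings of these subtrees. Each term in $\mathcal S$ contributes countably many trees, so $|E|<2^{\aleph_0}$.

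Trees over $\{a,b\}$ form a Cantor space. For distinct nodes $u,v$, the set $\{t:t|_u=t|_v\}$ is closed and nowhere dense. For any nodes $u,v$, the set $\{(t,t'):t|_u=t'|_v\}$ is closed and nowhere dense in the square. We apply the Kuratowski--Mycielski theorem~\cite[Theorem~19.1]{Kec95}: given countably many comeager relations on a non-empty perfect Polish space, there is a Cantor set in which every tuple of distinct points satisfies each of the relations of its arity. It gives $2^{\aleph_0}$ antiregular trees, no two of which have a common subtree. One of them has no subtree in $E$. Let $D$ be the set of its subtrees.

By Lemma~\ref{lem:clone}, the products of $B^D$ and $B^\emptyset$ can differ only on a term that has a subtree without ports, with plain labels, whose flattening is in $D$. This does not happen for terms that arise from $\mathcal S$, because $D$ is disjoint from $E$. It does not happen for regular terms either, because the flattening in question would be regular. So $B^\emptyset$ and $B^D$ are as required.
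\end{proof}

\end{document}
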